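\documentclass[reqno,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{tikz-cd}
\usepackage[margin=27mm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{stp}[thm]{Setup}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\E}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}[1]{\mathcal{H}^{#1}_{G,\,n}}
\newcommand{\infl}{\rightarrowtail}
\newcommand{\defl}{\twoheadrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sHom}{\underline{Hom}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Cok}{Cok}
\DeclareMathOperator{\Prj}{Prj}
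\DeclareMathOperator{\Inj}{Inj}
\DeclareMathOperator{\Ho}{Ho}

\begin{document}

\title{Exact model structures via Tate cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Slaftsos and Vit\'oria attach a hereditary exact model structure to a suitable class of Gorenstein projective objects in an exact category. They describe its weak equivalences by cohomology functors and its homotopy category as a stable category. We give a short, self-contained proof of their theorem under the original hypotheses. We define the weak equivalences to be the Tate cohomology isomorphisms, so that the two-out-of-three axiom and the cohomological description hold by construction. The proof uses neither the Hovey--Gillespie correspondence nor any theorem about model categories.
\end{abstract}

\maketitle

\section{Introduction}

A complex $X$ of modules over a ring $A$ can be recovered by mapping projective complexes into it. If $D^n$ is the complex $A\xrightarrow{1}A$ in degrees $n$ and $n+1$, then $\Hom(D^n,X)=X^n$, and the differential of $X$ is induced by morphisms
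\[
T\colon\quad\cdots\longrightarrow D^{1}\longrightarrow D^{0}\longrightarrow D^{-1}\longrightarrow\cdots .
\]
This is a totally acyclic complex of projective objects in $\mathbf{Ch}(A)$, and the quasi-isomorphisms are the morphisms inverted by $\operatorname{H}^*\Hom(T,-)$. In the classical construction of the projective model structure on complexes (\cite{Qui67}, \cite[\S2.3]{Hov99}), the weak equivalences are defined to be the quasi-isomorphisms, and the two-out-of-three axiom needs no proof.

In this paper we run that construction with arbitrary totally acyclic complexes in place of $T$. The outcome is a direct proof of the main theorem of Slaftsos and Vit\'oria \cite[Thm.~A, Thm.~3.4]{SV26}, on which they base their relative version of the $Q$-shaped derived categories of Holm and J{\o}rgensen \cite{HJ22}. For a Gorenstein projective object $G$ of an exact category $\E$, choose a totally acyclic complex of projectives $T_G$ with zeroth cycle $G$, write $\sigma^nG$ for its $n$-th cycle, and put
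\[
\HH{i}=\Ext^i_\E(\sigma^nG,-)\qquad(n\in\ZZ,\ i>0).
\]

\begin{thmA}[Slaftsos--Vit\'oria]
Let $\E$ be a weakly idempotent complete exact category with enough projectives. For a class $\sG$ of Gorenstein projective objects, set
\[
\cW_\sG=\{X\in\E\mid \HH{1}(X)=0\text{ for all }G\in\sG,\ n\in\ZZ\}
\quad\text{and}\quad \cC_\sG={}^\perp\cW_\sG .
\]
Suppose that the cotorsion pair $(\cC_\sG,\cW_\sG)$ is complete; this is automatic if $\E$ is efficient and $\sG$ is a set. Then $\E$ has a hereditary exact model structure whose classes of cofibrant, trivial and fibrant objects are $\cC_\sG$, $\cW_\sG$ and $\E$. With $G$ ranging over $\sG$ and $n$ over $\ZZ$, it has the following properties.
\begin{enumerate}
\item The trivial objects are those annihilated by all $\HH{i}$ with $i>0$.
\item For a morphism $\varphi$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\varphi$ is a weak equivalence;
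\item[(ii)] all $\HH{i}(\varphi)$ with $i>0$ are invertible;
\item[(iii)] all $\HH{1}(\varphi)$ and all $\HH{2}(\varphi)$ are invertible.
\end{enumerate}
\item The exact category $\cC_\sG$ is Frobenius, with $\Prj\E$ as its class of projective-injective objects, and $\Ho(\E)$ is equivalent to its stable category $\underline{\cC}_\sG$.
\end{enumerate}
\end{thmA}

There are two earlier routes to a model structure of this kind, and both start from cotorsion pairs.
\begin{itemize}
\item The proof in \cite{SV26} invokes Hovey's correspondence \cite{Hov02}, as extended to exact categories by Gillespie \cite[Cor.~3.4]{Gil11}. There a weak equivalence is by definition a composite of a trivial cofibration and a trivial fibration, and the two-out-of-three axiom takes a series of diagram arguments \cite[\S5]{Hov02}. Part (2) is then proved by factorising morphisms. Part (3) is quoted from \cite[Prop.~5.2 and Cor.~5.4]{Gil11}, which rest on an analysis of the homotopy relation and on the fundamental theorem of model categories.
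\item Beligiannis and Reiten \cite[Chap.~VIII, \S4]{BR07} construct model structures on abelian categories from a single cotorsion pair, using stabilisations of left triangulated categories. Cui, Lu and Zhang \cite{CLZ24} add a missing heredity assumption and verify the axioms directly in exact categories. They single out the two-out-of-three and retract axioms as the hardest steps.
\end{itemize}

We reverse the order and take part (2) as the definition. The two-out-of-three and retract axioms for weak equivalences are then immediate, as are (1) and (2). One long exact sequence identifies the trivial cofibrations and the trivial fibrations. Lifting is a short computation with $\Ext^1$, and factorisation takes one pushout. Finally, the homotopy category is obtained from the Yoneda lemma, with no cylinder objects, path objects or homotopy relations. We quote only the elementary facts on exact categories in Subsection~\ref{sub:exact}.

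The contribution is this route to the theorem; the individual tools are known. The groups $\operatorname{H}^*\Hom(T_G,X)$ are Tate cohomology groups, see \cite{AM02}. Weak equivalences are also defined through functors in the relative homological algebra of Christensen and Hovey \cite{CH02} and for Frobenius categories (\cite[\S2.2]{Hov99}, \cite{Li15}). The arguments for lifting, factorisation, heredity and completeness are adapted from the literature; we credit them where they occur and write them out in full. Our method covers every exact model structure on $\E$ in which all objects are fibrant (Remark~\ref{rmk:scope}), but it does not reprove the more general theorems of \cite{Gil11} and \cite{CLZ24}.

\subsection*{Notation and conventions}
Inflations are written $\infl$ and deflations $\defl$. The groups $\Hom$ and $\Ext^i$ are taken in $\E$, and ${}^\perp\mathcal L$ and $\mathcal L^\perp$ are the left and right orthogonals of a class $\mathcal L$ with respect to $\Ext^1$. We write $\Prj\E$ for the class of projective objects, and $\sHom(X,Y)$ for $\Hom(X,Y)$ modulo the morphisms that factor through a projective. As usual, choices indexed by a class are allowed.

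\subsection*{Structure of the paper}
Section~\ref{sec:prelim} fixes the definitions. Section~\ref{sec:proof} proves Theorem~A and records its dual.

\section{Preliminaries}\label{sec:prelim}

\subsection{Exact categories and efficiency}\label{sub:exact}
We use the long exact sequences of the Yoneda groups $\Ext^i$, the computation of these groups by projective resolutions, and the following facts from \cite{Buh10} together with their duals.
\begin{itemize}
\item[(E1)] Pushing out a conflation $K\infl Y\defl Z$ along a morphism $K\to K'$ gives a conflation $K'\infl Y'\defl Z$, and $K\to Y\oplus K'$ is an inflation \cite[Prop.~2.12]{Buh10}.
\item[(E2)] Composable inflations $\iota$ and $\iota'$ give a conflation $\Cok\iota\infl\Cok\iota'\iota\defl\Cok\iota'$ \cite[Lem.~3.5]{Buh10}.
\item[(E3)] Let $\E$ be \textbf{weakly idempotent complete}, that is, let split epimorphisms have kernels. Then split monomorphisms are inflations, and if a composite $gf$ is an inflation, so is $f$ \cite[Cor.~7.5 and Prop.~7.6]{Buh10}.
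\end{itemize}

Of the axioms for an \textbf{efficient} exact category \cite[Def.~2.6]{SS11}, we need two. First, transfinite compositions of inflations exist and are inflations. It follows that coproducts exist and preserve conflations \cite[Lem.~1.4]{SS11}. Second, every object $S$ is \textbf{small}: for all sufficiently large regular cardinals $\lambda$, the functor $\Hom(S,-)$ preserves colimits of continuous $\lambda$-indexed chains of inflations.

\subsection{Cotorsion pairs}
Classes $\cC$ and $\cW$ form a \textbf{cotorsion pair} if $\cC={}^\perp\cW$ and $\cW=\cC^\perp$. Both are then closed under extensions and retracts, and $\Prj\E\subseteq\cC$. The pair is \textbf{complete} if every object $X$ occurs in conflations
\[
X\infl W\defl C\qquad\text{and}\qquad W'\infl C'\defl X
\]
with $C,C'\in\cC$ and $W,W'\in\cW$. If the first one exists for every $X$, then $\cW$ is called \textbf{special preenveloping}. A complete cotorsion pair is \textbf{hereditary} if $\Ext^i(\cC,\cW)=0$ for all $i>0$. A class is \textbf{thick} if it is closed under retracts and contains the third term of a conflation whenever it contains the other two.

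\subsection{Exact model structures}
A \textbf{model structure} consists of three classes of morphisms, called cofibrations, fibrations and weak equivalences, subject to the axioms below. A (co)fibration is called trivial if it is a weak equivalence.
\begin{itemize}
\item[(M1)] If two of $f$, $g$ and $gf$ are weak equivalences, so is the third.
\item[(M2)] The three classes are closed under retracts.
\item[(M3)] A cofibration has the left lifting property against a fibration if either of them is trivial.
\item[(M4)] Every morphism is a trivial cofibration followed by a fibration, and also a cofibration followed by a trivial fibration.
\end{itemize}
Like the approximations in a complete cotorsion pair, the factorisations need not be functorial. An object $X$ is \textbf{cofibrant} if $0\to X$ is a cofibration, \textbf{trivial} if $0\to X$ is a weak equivalence, and \textbf{fibrant} if $X\to0$ is a fibration. Denote these classes by $\cC$, $\cW$ and $\cF$.

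The model structure is \textbf{exact} \cite[Def.~3.1]{Gil11} if the cofibrations and trivial cofibrations are the inflations with cokernel in $\cC$ and $\cC\cap\cW$, respectively, and the fibrations and trivial fibrations are the deflations with kernel in $\cF$ and $\cW\cap\cF$, respectively. By (M1) and (M4), it is then determined by $(\cC,\cW,\cF)$. It is \textbf{hereditary} if $(\cC,\cW\cap\cF)$ and $(\cC\cap\cW,\cF)$ are hereditary complete cotorsion pairs.

The \textbf{homotopy category} is the localisation $\gamma\colon\E\to\Ho(\E)$ at the weak equivalences. It has the same objects as $\E$. It may be formed in a larger universe; our proof will show that its morphism sets are small.

\subsection{Gorenstein projective objects}
A \textbf{totally acyclic complex of projectives} is a complex $T$, spliced from conflations $\operatorname{Z}^nT\infl T^n\defl\operatorname{Z}^{n+1}T$ with $T^n$ projective, such that $\Hom(T,P)$ is exact for every projective $P$. Its cycles $\operatorname{Z}^nT$ are called \textbf{Gorenstein projective}. We place $\Hom(T^{-m},X)$ in degree $m$. Since $\cdots\to T^{n-2}\to T^{n-1}$ is a projective resolution of $\operatorname{Z}^nT$, there are isomorphisms, natural in $X$,
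\begin{equation}\label{eq:tate}
\Ext^i(\operatorname{Z}^nT,X)\;\cong\;\operatorname{H}^{i-n+1}\Hom(T,X)\qquad(n\in\ZZ,\ i>0).
\end{equation}

\section{Exact model structures from Tate cohomology}\label{sec:proof}

\begin{stp}\label{stp}
In this section $\E$ is a weakly idempotent complete exact category with enough projectives, and $\sG$ is a class of Gorenstein projective objects. The complexes $T_G$ are chosen arbitrarily, and $\sigma^nG=\operatorname{Z}^nT_G$. We abbreviate the cotorsion pair $(\cC_\sG,\cW_\sG)$ to $(\cC,\cW)$. Note that every $\sigma^nG$ lies in $\cC$.
\end{stp}

\begin{dfn}\label{dfn}
A morphism $\varphi$ of $\E$ is
\begin{itemize}
\item a \textbf{weak equivalence} if $\Hom(T_G,\varphi)$ is a quasi-isomorphism for every $G\in\sG$;
\item a \textbf{cofibration} if it is an inflation with cokernel in $\cC$;
\item a \textbf{fibration} if it is a deflation.
\end{itemize}
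\end{dfn}

\begin{prp}\label{prp:basic}
In Setup~\ref{stp}, the following hold.
\begin{enumerate}
\item[(a)] An inflation is a weak equivalence if and only if its cokernel lies in $\cW$. A deflation is a weak equivalence if and only if its kernel lies in $\cW$.
\item[(b)] The class $\cW$ is thick and contains $\Prj\E$.
\item[(c)] Every morphism $C\to W$ with $C\in\cC$ and $W\in\cW$ factors through a projective, and $\cC\cap\cW=\Prj\E$.
\end{enumerate}
\end{prp}

\begin{proof}
By \eqref{eq:tate} with $i=1$, an object $X$ lies in $\cW$ if and only if all the complexes $\Hom(T_G,X)$ are exact. In particular, $\Prj\E\subseteq\cW$. As $T_G$ consists of projectives, $\Hom(T_G,-)$ takes conflations to short exact sequences of complexes. The long exact cohomology sequence gives (a) and (b).

For (c), choose a deflation $P\defl W$ with $P$ projective. Its kernel lies in $\cW$ by (b), so every morphism $C\to W$ lifts to $P$. Applied to identity morphisms, this gives $\cC\cap\cW\subseteq\Prj\E$. The reverse inclusion follows from (b).
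\end{proof}

Thus the trivial fibrations are the deflations with kernel in $\cW$, and the trivial cofibrations are, up to isomorphism, the inclusions $X\to X\oplus P$ with $P$ projective. The next lemma is the usual lifting argument, see \cite[\S4]{Hov02}, \cite[VIII.3.1]{BR07} or \cite[Lem.~5.14]{Sto13}. The one after it uses Salce's pushout \cite{Sal79}, as in \cite[\S5]{Hov02}.

\begin{lem}\label{lem:lift}
Axiom \textup{(M3)} holds.
\end{lem}

\begin{proof}
An inclusion $X\to X\oplus P$ with $P$ projective clearly lifts against deflations. Now take conflations
\[
A\overset{\iota}{\infl}B\defl C\qquad\text{and}\qquad W\overset{\kappa}{\infl}X\overset{\pi}{\defl}Y
\]
with $C\in\cC$ and $W\in\cW$, and morphisms $u\colon A\to X$ and $v\colon B\to Y$ with $\pi u=v\iota$. Since $\Ext^1(C,W)=0$, the map $\Hom(\iota,W)$ is surjective and the map $\Ext^1(\iota,W)$ is injective. The obstruction in $\Ext^1(B,W)$ to lifting $v$ along $\pi$ restricts to zero on $A$, because $v\iota$ lifts. Hence it vanishes, and $v=\pi h$ for some $h$. Then $u-h\iota$ factors through $\kappa$, so it equals $\kappa b\iota$ for some $b\colon B\to W$. The required lift is $h+\kappa b$.
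\end{proof}

\begin{lem}\label{lem:fact}
If $\cW$ is special preenveloping, then axiom \textup{(M4)} holds.
\end{lem}

\begin{proof}
Given $\varphi\colon X\to Y$, choose a deflation $\pi\colon P\defl Y$ with $P$ projective. Then $(\varphi\ \pi)\colon X\oplus P\to Y$ is a deflation by the dual of (E1), and $X\infl X\oplus P\defl Y$ is the first factorisation. Let $K$ be the kernel of $(\varphi\ \pi)$, choose a conflation $K\infl W\defl C$ with $W\in\cW$ and $C\in\cC$, and push out:
\[
\begin{tikzcd}
K \arrow[r,tail] \arrow[d,tail] & X\oplus P \arrow[r,two heads] \arrow[d,tail] & Y \arrow[d,equal]\\
W \arrow[r,tail] & Z \arrow[r,two heads] & Y.
\end{tikzcd}
\]
By (E1), the bottom row is a conflation and $X\oplus P\to Z$ is an inflation with cokernel $C$. By (E2), the cokernel of $X\infl Z$ is an extension of $C$ by $P$, so it lies in $\cC$. Hence $X\infl Z\defl Y$ is the second factorisation.
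\end{proof}

We turn to the cotorsion pair. Part (a) below is a standard effacement argument, compare \cite[Lem.~6.17]{Sto13}. Part (b) is needed only for the clause on efficient categories in Theorem~A. It is Quillen's small object argument, in the form used in \cite{ET01}, \cite{Hov02} and \cite{SS11}.

\begin{prp}\label{prp:pair}
In Setup~\ref{stp}, the following hold.
\begin{enumerate}
\item[(a)] If $\cW$ is special preenveloping, then $(\cC,\cW)$ is complete and hereditary.
\item[(b)] If $\E$ is efficient and $\sG$ is a set, then $\cW$ is special preenveloping.
\end{enumerate}
\end{prp}

\begin{proof}
(a): Completeness follows by applying the second factorisation in Lemma~\ref{lem:fact} to the morphisms $0\to X$. Suppose that $\Ext^i(\cC,\cW)=0$ for some $i\geqslant1$, and let $\xi\in\Ext^{i+1}(C,W)$ with $C\in\cC$ and $W\in\cW$. The first morphism $W\infl E$ of a Yoneda representative of $\xi$ annihilates $\xi$. After composing it with a further inflation, we may assume that $E\in\cW$. Then $\xi$ comes from $\Ext^i(C,E/W)$, which is zero because $E/W\in\cW$ by thickness. Heredity follows by induction.

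(b): Consider the set of inflations $\iota_{G,n}\colon\sigma^nG\infl T_G^n$. As $T_G^n$ is projective and $\Cok\iota_{G,n}=\sigma^{n+1}G$, an object $W$ lies in $\cW$ if and only if, for all $G$ and $n$, every morphism $\sigma^nG\to W$ extends along $\iota_{G,n}$.

Choose an infinite regular cardinal $\lambda$ that witnesses the smallness of all the $\sigma^nG$. Given $X$, build a continuous chain of inflations $(X_\alpha)_{\alpha<\lambda}$ with $X_0=X$ as follows. Take the coproduct of one copy of $\iota_{G,n}$ for each triple $(G,n,f\colon\sigma^nG\to X_\alpha)$, and let $X_\alpha\infl X_{\alpha+1}$ be its pushout along the morphism with components $f$. Let $\iota\colon X\infl W$ be the composition of the chain. Every morphism $\sigma^nG\to W$ factors through some $X_\alpha$ and therefore extends along $\iota_{G,n}$. Thus $W\in\cW$.

Each $\iota_{G,n}$ is a cofibration, so it lifts against trivial fibrations by Lemma~\ref{lem:lift}. Left lifting properties pass to coproducts, pushouts and transfinite compositions, hence to $\iota$ and to its pushout $0\to\Cok\iota$. So every deflation onto $\Cok\iota$ with kernel in $\cW$ splits, that is, $\Cok\iota\in\cC$.
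\end{proof}

Proposition~\ref{prp:pair} proves the clause on efficient categories. The rest of Theorem~A is the following statement.

\begin{thm}\label{thm:main}
In Setup~\ref{stp}, suppose that $(\cC,\cW)$ is complete. Then Definition~\ref{dfn} gives a hereditary exact model structure on $\E$ with cofibrant objects $\cC$, trivial objects $\cW$ and fibrant objects $\E$, and it has properties \textup{(1)--(3)} of Theorem~A.
\end{thm}

\begin{proof}
The weak equivalences are the morphisms inverted by a family of functors, so they satisfy (M1) and are closed under retracts. For the rest of (M2) we argue as in \cite[Prop.~2.4]{Gil11}. If $f$ is a retract of an inflation $\iota$, then $tf=\iota s$ for split monomorphisms $s$ and $t$, so $f$ is an inflation by (E3). Moreover, $\Cok f$ is a retract of $\Cok\iota$. Hence cofibrations are closed under retracts, and dually so are deflations. Axioms (M3) and (M4) are Lemmas~\ref{lem:lift} and~\ref{lem:fact}.

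By Definition~\ref{dfn} and Proposition~\ref{prp:basic}(a), the cofibrant, trivial and fibrant objects are as stated, and the model structure is exact. Its cotorsion pairs are $(\Prj\E,\E)$ and $(\cC,\cW)$, so it is hereditary by Proposition~\ref{prp:pair}(a).

\smallskip
(1) and (2): Fix any $i>0$. By \eqref{eq:tate}, as $n$ runs through $\ZZ$, the functors $\HH{i}$ run through all the functors $\operatorname{H}^m\Hom(T_G,-)$ with $m\in\ZZ$. Both assertions therefore restate the definition of a weak equivalence.

\smallskip
(3): Being closed under extensions, $\cC$ is an exact category. The objects of $\Prj\E$ are projective in $\cC$, and they are injective in $\cC$ because they lie in $\cW$. For $C\in\cC$, choose conflations
\begin{equation}\label{eq:frob}
K\infl P\defl C\qquad\text{and}\qquad C\infl W\defl C'
\end{equation}
with $P\in\Prj\E$, $W\in\cW$ and $C'\in\cC$. We have $K\in\cC$, since $\Ext^1(K,-)\cong\Ext^2(C,-)$ vanishes on $\cW$. We also have $W\in\cC\cap\cW=\Prj\E$. So $\cC$ has enough projectives and enough injectives. If $C$ is projective or injective in $\cC$, then one of the conflations \eqref{eq:frob} splits, and $C\in\Prj\E$. Thus $\cC$ is Frobenius, and the morphism groups of $\underline{\cC}$ are the groups $\sHom$.

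By (M4), every object is isomorphic in $\Ho(\E)$ to an object of $\cC$. To obtain the equivalence $\underline{\cC}\to\Ho(\E)$, it therefore suffices to show that $\gamma$ induces a bijection
\[
\gamma_X\colon\sHom(C,X)\longrightarrow\Hom_{\Ho(\E)}(C,X)\qquad\text{for all }C\in\cC\text{ and }X\in\E.
\]

First, $\gamma_X$ is well defined. Let $f-g=ba$ with $a\colon C\to P$, $b\colon P\to X$ and $P$ projective. The morphisms $\binom{1}{a}$ and $\binom{1}{0}$ are sections of the weak equivalence $C\oplus P\defl C$, so they have the same image under $\gamma$. Composing with $(g\ b)$ gives $\gamma(f)=\gamma(g)$.

Next, the functor $F=\sHom(C,-)$ inverts weak equivalences. It inverts the trivial cofibrations $X\to X\oplus P$, so by (M1) and (M4) it is enough to consider a deflation $\pi\colon X\defl Y$ with kernel $W\in\cW$. The map $F(\pi)$ is surjective because $\Ext^1(C,W)=0$. If $f\colon C\to X$ is such that $\pi f$ factors through a projective $P$, then $f$ factors through the pullback $X\times_YP$. This is an extension of $P$ by $W$, so it lies in $\cW$. By Proposition~\ref{prp:basic}(c), $f$ factors through a projective. Hence $F(\pi)$ is injective.

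We may therefore regard $F$ as a set-valued functor on $\Ho(\E)$. The maps $\gamma_X$ are natural on $\Ho(\E)$, since its morphisms are composites of morphisms from $\E$ and their inverses. In the other direction, $\theta_X(u)=F(u)([1_C])$ defines a natural transformation $\Hom_{\Ho(\E)}(C,-)\to F$, and $\theta_X\gamma_X([f])=[f]$. The maps $\gamma_X\theta_X$ form an endomorphism of $\Hom_{\Ho(\E)}(C,-)$ that fixes $1_C$, and by the Yoneda lemma it is the identity. Thus $\gamma_X$ is bijective.
\end{proof}

\begin{rmk}\label{rmk:scope}
Let $(\cC,\cW)$ be any complete cotorsion pair in $\E$ such that $\cW$ is thick and contains $\Prj\E$. These are the projective cotorsion pairs of \cite{Gil16}, which correspond to the exact model structures with all objects fibrant. Our proofs of Proposition~\ref{prp:basic}(c), of heredity and of the Frobenius property use only these assumptions. Splicing conflations as in \eqref{eq:frob} then exhibits each object of $\cC$ as the zeroth cycle of an acyclic complex of projectives with all cycles in $\cC$. This complex is totally acyclic, as $\Prj\E\subseteq\cW$. Hence $(\cC,\cW)=(\cC_\sG,\cW_\sG)$ for $\sG=\cC$, and Theorem~\ref{thm:main} constructs the model structure of every projective cotorsion pair. In particular, the case of the Hovey--Gillespie construction that is quoted in \cite{SV26} is a consequence of the proof above.
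\end{rmk}

Applying Theorem~A to $\E^{\mathrm{op}}$ gives its injective counterpart \cite[Thm.~3.6]{SV26}.

\begin{thm}
Let $\E$ be a weakly idempotent complete exact category with enough injectives, and let $\mathscr J$ be a class of Gorenstein injective objects. For $J\in\mathscr J$, let $\sigma^nJ$ be the $n$-th cycle of a totally acyclic complex of injectives with zeroth cycle $J$, and set
\[
\cW^{\mathscr J}={}^\perp\{\sigma^nJ\mid J\in\mathscr J,\ n\in\ZZ\}\quad\text{and}\quad\cF^{\mathscr J}=(\cW^{\mathscr J})^\perp .
\]
Suppose that $(\cW^{\mathscr J},\cF^{\mathscr J})$ is complete; this is automatic if $\E^{\mathrm{op}}$ is efficient and $\mathscr J$ is a set. Then $\E$ has a hereditary exact model structure whose classes of cofibrant, trivial and fibrant objects are $\E$, $\cW^{\mathscr J}$ and $\cF^{\mathscr J}$. Properties \textup{(1)--(3)} of Theorem~A hold with $\HH{i}$, $\cC_\sG$ and $\Prj\E$ replaced by $\Ext^i(-,\sigma^{-n}J)$, $\cF^{\mathscr J}$ and the class $\Inj\E$ of injective objects. \qed
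\end{thm}

\begin{thebibliography}{Hov02}

\bibitem[AM02]{AM02}
L.~L. Avramov and A.~Martsinkovsky, \emph{Absolute, relative, and Tate cohomology of modules of finite Gorenstein dimension}, Proc. London Math. Soc. (3) \textbf{85} (2002), 393--440.

\bibitem[BR07]{BR07}
A.~Beligiannis and I.~Reiten, \emph{Homological and homotopical aspects of torsion theories}, Mem. Amer. Math. Soc. \textbf{188} (2007), no.~883.

\bibitem[B\"uh10]{Buh10}
T.~B\"uhler, \emph{Exact categories}, Expo. Math. \textbf{28} (2010), 1--69.

\bibitem[CH02]{CH02}
J.~D. Christensen and M.~Hovey, \emph{Quillen model structures for relative homological algebra}, Math. Proc. Cambridge Philos. Soc. \textbf{133} (2002), 261--293.

\bibitem[CLZ24]{CLZ24}
J.~Cui, X.-S. Lu and P.~Zhang, \emph{Model structure from one hereditary complete cotorsion pair}, arXiv:2401.08078.

\bibitem[ET01]{ET01}
P.~C. Eklof and J.~Trlifaj, \emph{How to make Ext vanish}, Bull. London Math. Soc. \textbf{33} (2001), 41--51.

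\bibitem[Gil11]{Gil11}
J.~Gillespie, \emph{Model structures on exact categories}, J. Pure Appl. Algebra \textbf{215} (2011), 2892--2902.

\bibitem[Gil16]{Gil16}
J.~Gillespie, \emph{Gorenstein complexes and recollements from cotorsion pairs}, Adv. Math. \textbf{291} (2016), 859--911.

\bibitem[HJ22]{HJ22}
H.~Holm and P.~J{\o}rgensen, \emph{The $Q$-shaped derived category of a ring}, J. Lond. Math. Soc. (2) \textbf{106} (2022), 3263--3316.

\bibitem[Hov99]{Hov99}
M.~Hovey, \emph{Model categories}, Math. Surveys Monogr., vol.~63, Amer. Math. Soc., Providence, RI, 1999.

\bibitem[Hov02]{Hov02}
M.~Hovey, \emph{Cotorsion pairs, model category structures, and representation theory}, Math. Z. \textbf{241} (2002), 553--592.

\bibitem[Li15]{Li15}
Z.-W. Li, \emph{A note on model structures on arbitrary Frobenius categories}, arXiv:1510.03991.

\bibitem[Qui67]{Qui67}
D.~G. Quillen, \emph{Homotopical algebra}, Lecture Notes in Math., vol.~43, Springer, Berlin, 1967.

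\bibitem[Sal79]{Sal79}
L.~Salce, \emph{Cotorsion theories for abelian groups}, Symposia Mathematica XXIII, Academic Press, London, 1979, 11--32.

\bibitem[S\v{S}11]{SS11}
M.~Saor\'{\i}n and J.~\v{S}\v{t}ov\'{\i}\v{c}ek, \emph{On exact categories and applications to triangulated adjoints and model structures}, Adv. Math. \textbf{228} (2011), 968--1007.

\bibitem[SV26]{SV26}
A.~Slaftsos and J.~Vit\'oria, \emph{Relative $Q$-shaped homological algebra}, arXiv:2602.22986.

\bibitem[\v{S}\v{t}o13]{Sto13}
J.~\v{S}\v{t}ov\'{\i}\v{c}ek, \emph{Exact model categories, approximation theory, and cohomology of quasi-coherent sheaves}, Advances in representation theory of algebras, EMS Ser. Congr. Rep., Eur. Math. Soc., Z\"urich, 2013, 297--367.

\end{thebibliography}

\end{document}
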